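\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\blr}[1]{\big\langle #1\big\rangle}
\newcommand{\Blr}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\title{A Product Formula for Tautological Classes on Blowups\\
of Moduli Spaces of Genus-One Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Zinger's recursions for intersection numbers on the
Vakil--Zinger blowups of $\Mb_{1,n}$. It rests on a closed formula for the
pushforwards of all powers of the universal $\psi$-class. The formula is
checked one blowup at a time and reduces the recursions to standard facts
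about~$\Mb_{1,n}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Vakil and Zinger~\cite{VZ} resolved the singularities of the main component of
the space of genus-one stable maps to projective space. Torus localization on
their resolution leads to integrals over iterated blowups of the moduli spaces
$\Mb_{1,n}$ of stable genus-one curves. The same integrals are the coefficients
in the comparison of standard and reduced Gromov-Witten invariants~\cite{Z2}.
Zinger~\cite{Z1} determined them by recursions. Here we derive these recursions
from a single identity in the cohomology of~$\Mb_{1,n}$.

Let $I$ and $J$ be disjoint finite sets with nonempty union. On
$\Mb_{1,I\sqcup J}$, write $\lambda$ for the first Chern class of the Hodge line
bundle and $\psi_a$ for that of the cotangent line at the marked point~$a$. The
construction of~\cite{VZ}, recalled in Subsection~\ref{blowup_subs}, yields an
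iterated blowup and a class on it,
$$\pi\colon\Mt_{1,(I,J)}\longrightarrow\Mb_{1,I\sqcup J},\qquad
\tilde\psi\in H^2\big(\Mt_{1,(I,J)};\mathbb Q\big).$$
The universal $\psi$-class $\tilde\psi$ is the sum of the pullbacks of $\lambda$
and of all the exceptional divisors. For integers $\tilde c$ and
$(c_j)_{j\in J}$, set
\begin{equation}\label{nums_e}
\blr{\tilde c;(c_j)_{j\in J}}_{(|I|,|J|)}
=\Blr{\tilde\psi^{\tilde c}\prod_{j\in J}\pi^*\psi_j^{c_j},\,\Mt_{1,(I,J)}}.
\end{equation}
Negative powers of $\psi$-classes are read as zero throughout. The
number~\eqref{nums_e} also vanishes unless\footnote{This dimension condition is
misprinted in the March 2006 version of~\cite{Z1}; it appears in the present
form in Subsection~2.2 of~\cite{Z2}.}
\begin{equation}\label{dim_e}
\tilde c+\sum_{j\in J}c_j=|I|+|J|.
\end{equation}

\begin{thm}[Zinger]\label{main_thm}
Let $|I|+|J|\ge2$, and let $\tilde c$ and $(c_j)_{j\in J}$ be integers.
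\begin{enumerate}
\item[(1)] If $j^*\in J$ and $c_{j^*}=0$, then, with $J'=J-\{j^*\}$,
\begin{align*}
\blr{\tilde c;(c_j)_{j\in J}}_{(|I|,|J|)}
&=|I|\,\blr{\tilde c-1;(c_j)_{j\in J'}}_{(|I|,|J|-1)}\\
&\quad+\sum_{j\in J'}
\blr{\tilde c;c_j-1,(c_{j'})_{j'\in J'-\{j\}}}_{(|I|,|J|-1)}.
\end{align*}
\item[(2)] If $I\neq\emptyset$ and every $c_j$ is positive, then
$$\blr{\tilde c;(c_j)_{j\in J}}_{(|I|,|J|)}
=\blr{\tilde c;0,(c_j)_{j\in J}}_{(|I|-1,|J|+1)},$$
where $0$ is the exponent at the point moved from $I$ to~$J$.
\item[(3)] If $j^*\in J$ and $c_{j^*}=1$, then, with $J'=J-\{j^*\}$,
$$\blr{\tilde c;(c_j)_{j\in J}}_{(|I|,|J|)}
=\big(|I|+|J|-1\big)\blr{\tilde c;(c_j)_{j\in J'}}_{(|I|,|J|-1)}.$$
\end{enumerate}
\end{thm}

\begin{crl}[Zinger]\label{top_crl}
For $I\neq\emptyset$, the integral of $\tilde\psi^{|I|+|J|}$ over
$\Mt_{1,(I,J)}$ equals $|I|^{|J|}(|I|-1)!/24$.
\end{crl}

Parts (1) and (2) form Theorem~1.1 in the March 2006 version of~\cite{Z1};
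part~(3) was added in a later version. For the corollary, (1) removes the points
of $J$ at the cost of the factor~$|I|^{|J|}$. The remaining integral $a_m$, with
$m=|I|$, satisfies $a_m=(m-1)a_{m-1}$ for $m\ge2$ by (2) and~(1), and
$a_1=\langle\lambda,\Mb_{1,1}\rangle=1/24$.

To state our formula, put $[n]=\{1,\ldots,n\}$ and number the marked points, in
any way, so that
$$I=[m],\qquad J=[n]-[m],\qquad 0\le m\le n.$$
For $i\in[n]$, let $\bar\psi_i\in H^2(\Mb_{1,n};\mathbb Q)$ be the pullback of
$\psi_i$ under the morphism $\Mb_{1,n}\to\Mb_{1,i}$ that forgets the points
$i+1,\ldots,n$. For a class $x$ of positive degree, $1/(1-x)$ denotes the finite
sum $1+x+x^2+\cdots$.

\begin{prp}\label{push_prp}
For all $n\ge1$ and $0\le m\le n$,
\begin{equation}\label{push_e}
\pi_*\bigg(\frac1{1-\tilde\psi}\bigg)=\Theta_{m,n},\qquad\text{where}\quad
\Theta_{m,n}=\frac1{1-\lambda}\prod_{i=1}^m\frac{1-\bar\psi_i}{1-\psi_i}.
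\end{equation}
\end{prp}

Theorem~\ref{main_thm} is read off from~\eqref{push_e} in
Subsection~\ref{thm_subs}. The proposition is proved in Section~\ref{pf_sec}.
Written in terms of boundary divisors, the product $\Theta_{m,n}$ makes sense at
every stage of the blowup construction, and at the last stage it becomes
$1/(1-\tilde\psi)$. A blowup of codimension $k$ multiplies it by a polynomial of
degree $k-1$ in the exceptional divisor, with constant term~$1$. Such a factor
pushes forward to~$1$.

The proof of~(1) in~\cite{Z1} lifts the forgetful morphism to the blowups through
a case analysis in local charts. Two further inductions identify certain
divisors with smaller blowup spaces and determine the restrictions of
$\tilde\psi$ to them. None of these steps is needed here: we never construct a
morphism between the spaces attached to different pairs~$(I,J)$.

We have not found~\eqref{push_e} in the literature, but several ingredients of
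the argument have precedents. The vanishing~\eqref{vanish_e} behind~(2) is the
one observed in~\cite{Z1}. The disjointness in Lemma~\ref{step_lmm}(3) is a
variant of the fact, shown in~\cite{VZ}, that earlier blowups separate
incomparable centers; we prove it directly. The classes $u_i$ of
Subsection~\ref{prp_subs} are the Chern classes of the twisted cotangent lines
of~\cite{VZ}. The method of following a rational expression in normal crossing
divisors through a sequence of blowups is familiar from the work of
Aluffi~\cite{A1,A2}. Finally, the tropical description of the blowups by
Ranganathan, Santos-Parker, and Wise~\cite{RSW}, in terms of distances from the
genus-one subcurve, suggested the shape of~\eqref{push_e}, though it is not used
in the proof.

\section{Preliminaries}
\label{prelim_sec}

\subsection{Boundary Divisors}
\label{bdry_subs}

We treat the moduli spaces and their blowups as compact complex orbifolds and
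use rational cohomology. A divisor and its class are denoted by the same symbol.
For $S\subset[n]$ with $|S|\ge2$, let $\Delta_S\subset\Mb_{1,n}$ be the divisor of
curves with a node that cuts off a genus-zero subcurve carrying exactly the
marked points in~$S$. We call a collection of divisors \emph{transverse} if the
ones passing through any given point are distinct coordinate hyperplanes in some
orbifold chart at that point.

We use the following standard facts; see~\cite{ACG}, and Section~1 of~\cite{AC}
for~(F3). For $n\ge2$, let $f\colon\Mb_{1,n}\to\Mb_{1,n-1}$ forget the last point.
\begin{enumerate}
\item[(F1)] The divisors $\Delta_S$ are transverse, and
$\Delta_S\cap\Delta_T=\emptyset$ unless $S$ and $T$ are nested or disjoint.
Moreover, $\Delta_S\cong\Mb_{1,n-|S|+1}\times\Mb_{0,|S|+1}$, and for $j\in S$ the
restriction of $\psi_j$ to $\Delta_S$ is pulled back from the second factor.
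\item[(F2)] On $\Mb_{1,1}$, $\psi_1=\lambda$. For $S\subset[n-1]$ with $|S|\ge2$
and for $i<n$,
$$f^*\lambda=\lambda,\qquad f^*\Delta_S=\Delta_S+\Delta_{S\cup\{n\}},\qquad
\psi_i=f^*\psi_i+\Delta_{\{i,n\}}.$$
\item[(F3)] The ordinary string and dilaton equations hold: for
$b_1,\ldots,b_{n-1}\ge0$,
$$f_*\prod_{a<n}\psi_a^{b_a}
=\sum_{a<n}\psi_a^{b_a-1}\prod_{\substack{a'<n\\a'\neq a}}\psi_{a'}^{b_{a'}},
\qquad
f_*\Big(\psi_n\prod_{a<n}\psi_a^{b_a}\Big)=(n-1)\prod_{a<n}\psi_a^{b_a}.$$
\end{enumerate}

It follows from (F2) that
\begin{equation}\label{psi_e}
\psi_i=\lambda+\sum_{S\ni i}\Delta_S,\qquad
\bar\psi_i=\lambda+\sum_{\substack{S\ni i\\ \min S<i}}\Delta_S.
\end{equation}
Indeed, the first identity holds for $i=1$ by induction on~$n$, and hence for all
$i$ by symmetry. The second is the pullback of the first from~$\Mb_{1,i}$.

\subsection{Blowup Construction}
\label{blowup_subs}

We recall the construction of Subsection~2.3 in~\cite{VZ}; see also
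Subsection~2.1 in~\cite{Z1}. Call $S\subset[n]$ \emph{admissible} if $|S|\ge2$ and
$S$ meets~$I$. With our numbering, the second condition says that $\min S\in I$.
Let $\A$ be the set of nonempty collections $\rho$ of pairwise disjoint admissible
sets, and put
$$\Mb_{1,\rho}=\bigcap_{S\in\rho}\Delta_S.$$
This is the closure of the locus of curves made of a smooth genus-one component
and, for each $S\in\rho$, one rational component attached to it and marked by~$S$.
Write $\sigma\prec\rho$ if $\sigma\neq\rho$ and every member of $\rho$ is contained
in a member of~$\sigma$. Fix any total order on $\A$ that extends~$\prec$.

The construction starts with the space $X=\Mb_{1,n}$ and the class
$\ell=\lambda$, and runs through $\A$ in increasing order. Step $\rho$ replaces
$(X,\ell)$ by $(X',\ell')$. Here $p\colon X'\to X$ is the blowup along the proper
transform of $\Mb_{1,\rho}$, with exceptional divisor~$E$, and
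\begin{equation}\label{twist_e}
\ell'=p^*\ell+E.
\end{equation}
The final pair is $(\Mt_{1,(I,J)},\tilde\psi)$, and $\pi$ is the composite of the
maps~$p$. Steps whose center is a divisor are included. In such a step $p$ is an
isomorphism, $E$ is the center, and the proper transform of the center is empty,
as it is for every blowup. If $m=0$ or $n=1$, there are no steps and
$\tilde\psi=\lambda$.

\subsection{Proof of Theorem~\ref{main_thm}}
\label{thm_subs}

In this subsection we assume Proposition~\ref{push_prp}. By the projection
formula, whenever~\eqref{dim_e} holds,
\begin{equation}\label{down_e}
\blr{\tilde c;(c_j)_{j\in J}}_{(m,n-m)}
=\Blr{\Theta_{m,n}\prod_{j>m}\psi_j^{c_j},\,\Mb_{1,n}}.
\end{equation}
This includes the case $\tilde c<0$, in which the right side vanishes because
$\sum c_j>n$. In particular, the numbers~\eqref{nums_e} do not depend on the order
chosen on~$\A$. In each of the three recursions, all terms vanish if some $c_j$ is
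negative or if~\eqref{dim_e} fails on the left side. Otherwise~\eqref{dim_e} holds
for every term, and we may use~\eqref{down_e} throughout.

For (1) and~(3), number the points so that $j^*=n$. Since $m<n$, the classes
$\lambda,\bar\psi_1,\ldots,\bar\psi_m$ are pulled back by~$f$. By the projection
formula, it is therefore enough to apply (F3) to
$$\prod_{i\le m}\frac1{1-\psi_i}\cdot\prod_{j>m}\psi_j^{c_j}.$$
If $c_n=0$, the string equation produces one term for each point $a<n$, in which
the exponent of $\psi_a$ is lowered by one. Lowering exponents leaves the series
$1/(1-\psi_i)$ unchanged. Thus
$$f_*\Big(\Theta_{m,n}\prod_{j\in J'}\psi_j^{c_j}\Big)
=\Theta_{m,n-1}\Big(m\prod_{j\in J'}\psi_j^{c_j}
+\sum_{j\in J'}\psi_j^{c_j-1}\!\!\prod_{j'\in J'-\{j\}}\!\!\psi_{j'}^{c_{j'}}\Big),$$
and integration gives~(1). If $c_n=1$, the dilaton equation gives (3) in the same
way.

For (2), let $m$ be the point moved from $I$ to~$J$. By \eqref{push_e}
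and~\eqref{psi_e},
$$\Theta_{m,n}-\Theta_{m-1,n}
=\Theta_{m-1,n}\,\frac{\psi_m-\bar\psi_m}{1-\psi_m}
=\frac{\Theta_{m-1,n}}{1-\psi_m}\sum_{\min S=m}\Delta_S.$$
A set $S$ with $\min S=m$ contains $|S|-1$ points of~$J$, whereas $\Mb_{0,|S|+1}$
has dimension $|S|-2$. Since every $c_j$ is positive, (F1) gives
\begin{equation}\label{vanish_e}
\Delta_S\cdot\prod_{j>m}\psi_j^{c_j}=0.
\end{equation}
Hence $\Theta_{m,n}$ may be replaced by $\Theta_{m-1,n}$ in~\eqref{down_e}, which
proves~(2).

\section{Proof of the Product Formula}
\label{pf_sec}

\subsection{Structure of a Single Blowup}
\label{step_subs}

If $X$ is a stage of the construction and $S$ is admissible, let $D_S\subset X$ be
the proper transform of~$\Delta_S$; it may be empty. Primes denote the
corresponding objects at the next stage.

\begin{lmm}\label{step_lmm}
Let $p\colon X'\to X$ be step $\rho$ of the construction, let $E$ be its
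exceptional divisor, and let $k=|\rho|$. Then
\begin{enumerate}
\item[(1)] $D_S'=p^*D_S-E$ if $S\in\rho$, and $D_S'=p^*D_S$ for all other
admissible~$S$;
\item[(2)] $p_*(E^a)=0$ for $0<a<k$;
\item[(3)] $E\cdot p^*D_T=0$ if $T$ is admissible and is contained in no member
of~$\rho$.
\end{enumerate}
\end{lmm}

We first check by induction that every stage has the following property.
\begin{enumerate}
\item[$(*)$] The divisors $D_S$ are transverse, and for each $\sigma\in\A$ the
proper transform of $\Mb_{1,\sigma}$ is $D_\sigma=\bigcap_{S\in\sigma}D_S$.
\end{enumerate}
It holds at the start by~(F1). Suppose it holds on~$X$, so that the center of $p$
is~$D_\rho$. Nothing changes away from~$D_\rho$. At a point of $D_\rho$, choose
coordinates $x_1,\ldots,x_n$ in which the divisors $D_S$ through the point are
coordinate hyperplanes, those with $S\in\rho$ being $\{x_a=0\}$ for $a\le k$. The
blowup is covered by $k$ charts. Up to renumbering, each has the form
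$$x_1=y_1,\qquad x_a=y_1y_a\quad(1<a\le k),\qquad x_a=y_a\quad(a>k),$$
with $E=\{y_1=0\}$. In this chart, the proper transform of a coordinate subspace
$\{x_a=0\ \forall\,a\in A\}$ is empty if $1\in A$, and is
$\{y_a=0\ \forall\,a\in A\}$ otherwise. This proves $(*)$ on~$X'$, as well as~(1).

For $a>0$, the class $E^a$ is Poincar\'e dual to a homology class of degree
$2(n-a)$ supported on~$E$. The image $p(E)=D_\rho$ has complex dimension $n-k$,
which gives~(2).

For (3), it suffices to show that $D_T\cap D_\rho=\emptyset$. If $T$ meets some
$S\in\rho$ without containing it, then $S$ and $T$ are neither nested nor
disjoint, and $D_T\cap D_S=\emptyset$ by~(F1). Otherwise the collection
$$\sigma=\{T\}\cup\{S\in\rho\colon S\cap T=\emptyset\}$$
lies in $\A$ and satisfies $\sigma\prec\rho$. Step $\sigma$ has then already been
performed, so the proper transform of $\Mb_{1,\sigma}$ in $X$ is empty. By~$(*)$,
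$D_T\cap D_\rho\subset D_\sigma=\emptyset$. This proves the lemma.

\subsection{Proof of Proposition~\ref{push_prp}}
\label{prp_subs}

At each stage $(X,\ell)$ of the construction and for each $i\in I$, put
$$u_i=\ell+\sum_{S\ni i}D_S,\qquad
v_i=\ell+\sum_{\substack{S\ni i\\ \min S<i}}D_S,\qquad
\Theta(X)=\frac1{1-\ell}\prod_{i\in I}\frac{1-v_i}{1-u_i}.$$
All sets in these sums are admissible, since they contain~$i$. At the first stage,
$\Theta(X)=\Theta_{m,n}$ by~\eqref{psi_e}. At the last stage every $D_S$ is empty,
because step $\{S\}\in\A$ has been performed. There $u_i=v_i$, and so
$\Theta(X)=1/(1-\tilde\psi)$. It is thus enough to show that
\begin{equation}\label{inv_e}
p_*\Theta(X')=\Theta(X)
\end{equation}
for each step $p\colon X'\to X$.

Let $\rho$, $k$, and $E$ be as in Lemma~\ref{step_lmm}. We omit $p^*$ from the
notation and set
$$w=1-\frac{E}{1-\ell}.$$
By~\eqref{twist_e}, $1-\ell'=(1-\ell)w$. We find the change in the $i$th factor of
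$\Theta$ from \eqref{twist_e} and parts (1) and~(3) of the lemma. There are three
cases.
\begin{enumerate}
\item[(a)] \emph{The point $i$ lies in no member of $\rho$.}
Then $u_i'=u_i+E$ and $v_i'=v_i+E$. No set containing $i$ is contained in a member
of~$\rho$, so $u_iE=v_iE=\ell E$. Hence
$$1-u_i'=(1-u_i)w,\qquad 1-v_i'=(1-v_i)w,$$
and the factor is unchanged.
\item[(b)] \emph{The point $i$ lies in $S\in\rho$, and $i\neq\min S$.}
Both $u_i$ and $v_i$ contain the term $D_S$, and $\ell'+D_S'=\ell+D_S$. Hence
$u_i'=u_i$ and $v_i'=v_i$, and the factor is unchanged.
\item[(c)] \emph{The point $i$ equals $\min S$ for some $S\in\rho$.}
Now only $u_i$ contains the term~$D_S$, so $u_i'=u_i$ and $v_i'=v_i+E$. A set
containing $i$ and a smaller point is contained in no member of~$\rho$, so
$v_iE=\ell E$. Hence $1-v_i'=(1-v_i)w$, and the factor is multiplied by~$w$.
\end{enumerate}
The $k$ members of $\rho$ are disjoint and their minima lie in~$I$, so case~(c)
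occurs exactly $k$ times. Since $1/(1-\ell)$ is multiplied by~$w^{-1}$, we obtain
$$\Theta(X')=\Theta(X)\Big(1-\frac{E}{1-\ell}\Big)^{k-1}.$$
Expand the right side in powers of $E$ and apply~$p_*$. By the projection formula
and part~(2) of the lemma, only the constant term $\Theta(X)$ survives. This
proves~\eqref{inv_e}, and with it Proposition~\ref{push_prp} and
Theorem~\ref{main_thm}.

\end{document}
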